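\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\begin{document}

\title{A Short Proof of the Optimal Rate\\ of PIR Array Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A PIR array code spreads a database over $m$ servers, each keeping a
fraction $1/s$ of it in $t$ cells, so that every part of the database can be
recovered from $k$ disjoint sets of servers. Blackburn and Etzion proved that
the best rate $k/m$ tends to $(s+1)/(2s)$ as $t$ grows, and they found its
exact value when $1<s\leq 2$.

We give a short proof of both results. The upper bound is one weighted count.
For the lower bounds we observe that uncoded cells can be added to a code
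without changing the quantity $st(1-k/m)$. This reduces the problem to two
small codes, in which the servers are indexed by sets and are paired by adding
one element. No matching theorem, multiplicities or asymptotic analysis are
needed. In a separate section we refine the count and determine the best rate
for all $s$ and $t$.
\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR), introduced in~\cite{CGKS98}, a user
reads an item of a database held by $k$ servers, and no single server learns
which item was read. Classical protocols keep a full copy of the database on
every server. Fazeli, Vardy and Yaakobi~\cite{FVY15} showed that these
protocols can be run on $m$ servers with much less storage, provided that the
data are encoded as follows.

Fix a finite field, and regard the \emph{parts} $x_1,\ldots,x_p$ of the
database as a basis of a vector space over it. Each of $m$ \emph{servers} has
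$t$ \emph{cells}, and each cell contains a linear combination of the parts.
A set of servers is a \emph{recovery set} for $x_i$ if its cells together
span a space containing $x_i$. We have a \emph{$[t\times m,p]$ $k$-PIR array
code} if every part has $k$ pairwise disjoint recovery sets. Here is a
$[2\times 9,3]$ $7$-PIR array code, with one column per server:
\[
\scriptsize
\setlength{\arraycolsep}{2.5pt}
\begin{array}{|c|c|c||c|c|c||c|c|c|}\hline
x_1&x_2&x_1+x_2&x_2&x_3&x_2+x_3&x_3&x_1&x_3+x_1\\\hline
x_3&x_3&x_3&x_1&x_1&x_1&x_2&x_2&x_2\\\hline
\end{array}
\]
The part $x_1$ is recovered from $\{1\}$, $\{2,3\}$, $\{4\}$, $\{5\}$,
$\{6\}$, $\{8\}$ and $\{7,9\}$, and the other parts are symmetric.

The \emph{PIR rate} of a code is $k/m$. For $s=p/t$, let $g(s,t)$ be the
supremum of the rates of codes with these values of $s$ and $t$. Let $g(s)$ be
the upper limit of $g(s,t)$ as $t\to\infty$ with $st$ an integer. The main
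theorem of Blackburn and Etzion~\cite{BE17,BE19} is the following.

\begin{theorem}
\label{thm:main}
\mbox{}
\begin{enumerate}
\item[\emph{(i)}] For positive integers $t$ and $d$,
\[
g(1+d/t,t)\leq 1-\frac{d(d+1)}{(t+d)(2d+1)},
\]
with equality when $d\leq t$.
\item[\emph{(ii)}] For every rational $s>1$ we have $g(s)=(s+1)/(2s)$, and
$g(s,t)<g(s)$ for every admissible $t$.
\end{enumerate}
\end{theorem}

In~\cite{BE19} the inequality in~(i) comes from two estimates and a case
distinction on the number of servers with a coded cell. The lower bounds come
from codes with $\lceil s\rceil$ types of servers. Each type is repeated a
number of times chosen to make certain bipartite graphs regular, and Hall's
theorem supplies the recovery sets. For~(ii) the resulting rate is then
analysed as $t\to\infty$, with integer and non-integer $s$ treated separately.
Further constructions, aimed at reducing the number of servers, were given by
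Zhang, Wang, Wei and Ge~\cite{ZWWG19} and by Chee, Kiah, Yaakobi and
Zhang~\cite{CKYZ19}.

Our goal is a proof of Theorem~\ref{thm:main} that avoids all of these steps.
The idea is to fix the difference $d=p-t$ instead of the ratio $s$. We will
see that a code with few cells then yields an equally good code for every
larger $t$, in a sense made precise below. So only two cases need a
construction: $t=1$, where the Hadamard code suffices, and $t=d$, where the
two middle layers of a cube suffice.

Blackburn and Etzion also gave a lower bound on $g(s,t)$ for each fixed $t$
when $s>2$, and conjectured that their construction is optimal. The next
theorem contains that bound and confirms the conjecture. To our knowledge its
upper bound is new when $d>t\geq2$.

\begin{theorem}
\label{thm:exact}
Let $t$ and $d$ be positive integers. Put $p=t+d$, $n=\lceil d/t\rceil$,
$b_r=\min(rt,d)+1$ for $0\leq r\leq n$, and
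\[
F=\sum_{r=0}^{n}\,\prod_{\ell=1}^{r}\frac{d+1-b_{\ell-1}}{b_\ell}.
\]
Then
\[
g(p/t,t)=\frac{p+t-1+1/F}{2p}.
\]
\end{theorem}

We use the following notation throughout.
\begin{enumerate}
\item $d=p-t\geq 1$, so that $s=1+d/t$.
\item $x_S=\sum_{i\in S}x_i$ for a set $S$ of indices.
\item A server \emph{holds} $x_i$ if $x_i$ lies in the span of its cells.
A cell equal to a part is a \emph{singleton}.
\item The \emph{loss} of a code is $p(m-k)/m$. A code with loss $L$ has rate
$1-L/p$.
\end{enumerate}

Section~\ref{sec:upper} proves the upper bound and
Section~\ref{sec:constructions} gives the constructions. These two sections
are the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:exact} is
proved afterwards, in Section~\ref{sec:exact}. No outside result is used.

\section{An Upper Bound on the PIR Rate}
\label{sec:upper}

Call a server \emph{pure} if it holds $t$ parts; its cells then span exactly
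the space generated by those parts. The distinction between pure servers and
the rest is taken from~\cite{BE19}. We exploit it through a fractional cover
of the recovery sets, a standard device for bounding matchings
(see~\cite{KKSS20} for its use in coded storage).

\begin{theorem}
\label{thm:upper}
Every $[t\times m,t+d]$ $k$-PIR array code has loss at least $d(d+1)/(2d+1)$.
\end{theorem}
\begin{proof}
Let each server give each part $x_i$ the weight
\[
\begin{cases}
2d+1&\text{if it holds $x_i$,}\\
d&\text{if it does not hold $x_i$ and is pure,}\\
d+1&\text{otherwise.}
\end{cases}
\]
A recovery set for $x_i$ gives $x_i$ weight at least $2d+1$. This is clear if
one of its servers holds $x_i$. If none does, the set has at least two
servers, and they are not all pure, because $x_i$ is not a combination of
other parts. So the total weight is at least $(2d+1)kp$.

A pure server gives out $(2d+1)t+d^2$. Any other server holds at most $t-1$
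parts, and so gives out at most $(d+1)p+d(t-1)=(2d+1)t+d^2$. Hence
$kp/m\leq t+d^2/(2d+1)$, and the loss is at least
$d-d^2/(2d+1)=d(d+1)/(2d+1)$.
\end{proof}

\section{Constructions and Lower Bounds}
\label{sec:constructions}

The bound of Theorem~\ref{thm:upper} does not depend on $t$. We first show
that $t$ can be increased without changing the loss, and then give the two
small codes.

\subsection{Adding singletons}

\begin{lemma}
\label{lem:pad}
Let $t\geq t_0$. If there is a code with $t_0$ cells per server and $t_0+d$
parts, then there is a code of the same loss with $t$ cells per server and
$p=t+d$ parts.
\end{lemma}
\begin{proof}
Let the given code be a $k$-PIR array code with $m$ servers. Place
$x_1,\ldots,x_p$ around a circle. For each of the $p$ starting points, take a
copy of the code on the arc of $t_0+d$ parts beginning there, and let every
server of the copy also store the $t-t_0$ parts outside the arc.

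Each part lies on $t_0+d$ arcs. It has $k$ disjoint recovery sets in each of
these copies, and $m$ in each of the others. So we have $pm$ servers and
$pm-(t_0+d)(m-k)$ disjoint recovery sets for each part. The loss is
$(t_0+d)(m-k)/m$, as before.
\end{proof}

The example in the introduction arises in this way from the code
$(x_1,x_2,x_1+x_2)$. Cyclic codes of this particular kind, with $d=1$, appear
in~\cite[Construction~3]{BE19}, and cyclic shifts are also used
in~\cite{ZWWG19}.

\subsection{A code for all $s>1$}

The first code is the Hadamard code, which underlies the two-server protocol
of~\cite{CGKS98}. Without its zero server it is the simplex code used as a PIR
code in~\cite{FVY15}.

\begin{construction}[$t_0=1$, with $d+1$ parts]
\label{con:cube}
For each $S\subseteq\{1,\ldots,d+1\}$ there is one server, which stores $x_S$.
\end{construction}

\begin{theorem}
\label{thm:cube}
For all $t\geq1$ there is a code with $t$ cells per server, $t+d$ parts and
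loss $(d+1)/2$.
\end{theorem}
\begin{proof}
To recover $x_i$ in Construction~\ref{con:cube}, pair each $S$ not containing
$i$ with $S\cup\{i\}$. This gives $k=m/2$, so the loss is $(d+1)/2$. Now apply
Lemma~\ref{lem:pad}.
\end{proof}

\subsection{A code for $1<s\leq 2$}

The second code is the case $t=d$ of~\cite[Construction~1]{BE17}. In this case
no server is repeated, and the pairing just used works again.

\begin{construction}[$t_0=d$, with $2d$ parts]
\label{con:middle}
For each $S\subseteq\{1,\ldots,2d\}$ of size $d$ or $d+1$ there is one server.
If $|S|=d$, it stores the parts indexed by $S$. If $|S|=d+1$, it stores $x_S$
and the $d-1$ parts not indexed by $S$.
\end{construction}

\begin{theorem}
\label{thm:middle}
For all $t\geq d$ there is a code with $t$ cells per server, $t+d$ parts and
loss $d(d+1)/(2d+1)$.
\end{theorem}
\begin{proof}
In Construction~\ref{con:middle} every server $S$ can compute $x_S$. The
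servers that do not hold $x_i$ are the $d$-sets avoiding $i$ and the
$(d+1)$-sets containing $i$. Pair each such $d$-set $S$ with $S\cup\{i\}$, and
use every other server on its own. Then
\[
m-k=\binom{2d-1}{d}=\frac12\binom{2d}{d},\qquad
m=\frac{2d+1}{d+1}\binom{2d}{d},
\]
so the loss is $2d(m-k)/m=d(d+1)/(2d+1)$. Now apply Lemma~\ref{lem:pad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is Theorems~\ref{thm:upper} and~\ref{thm:middle}. For~(ii), note
that $d(d+1)/(2d+1)>d/2$ and $1-d/(2p)=(s+1)/(2s)$. So
Theorems~\ref{thm:upper} and~\ref{thm:cube} give
\[
\frac{s+1}{2s}-\frac{1}{2st}\;\leq\; g(s,t)\;<\;\frac{s+1}{2s}
\]
for every admissible $t$. Let $t\to\infty$.
\end{proof}

\section{The Exact Rate when $s>2$}
\label{sec:exact}

We now prove Theorem~\ref{thm:exact}, and keep its notation. The claim is that
the least possible loss is $(d+1-1/F)/2$. When $d\leq t$ we have
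$F=(2d+1)/(d+1)$, and the claim is Theorem~\ref{thm:main}(i). So assume that
$d>t$.

\subsection{The lower bound}

We use the server types of the general construction in~\cite{BE17,BE19}.
Indexing the servers by orderings of the parts makes Hall's theorem
unnecessary.

\begin{construction}[$p=t+d$]
\label{con:general}
Choose positive integers $w_0,\ldots,w_n$ with
$w_r(d+1-b_r)=w_{r+1}b_{r+1}$ for $0\leq r<n$. Their sum is $Fw_0$. For each
ordering $y_1,\ldots,y_p$ of the parts and each $r$, take $w_r$ servers of
Type~$r$, storing
\[
y_1+\cdots+y_{b_r},\quad y_{b_r+1},\ \ldots,\ y_{b_r+t-1}.
\]
The last $d+1-b_r$ parts of the ordering are \emph{absent} from such a server.
\end{construction}

\begin{theorem}
\label{thm:general}
Construction~\ref{con:general} gives a code of loss $(d+1-1/F)/2$.
\end{theorem}
\begin{proof}
Fix a part $x$, an ordering $z_1,\ldots,z_{p-1}$ of the other parts, and
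$r<n$. Put $u=z_1+\cdots+z_{b_{r+1}-1}$, and consider the servers whose
ordering is obtained by inserting $x$ into $z_1,\ldots,z_{p-1}$. Of these,
$w_r(d+1-b_r)$ have Type~$r$ and have $x$ absent. They can compute $u$,
because $b_r<b_{r+1}\leq b_r+t$. Another $w_{r+1}b_{r+1}$ have Type~$r+1$ and
have $x$ in their sum. They store $u+x$. The two numbers are equal, so we pair
these servers in any way.

Since $b_0=1$ and $b_n=d+1$, this pairs every server that does not hold $x$,
exactly once. Such servers form a fraction $d/p$ of Type~$0$ and a fraction
$(d+1)/p$ of every other type, and Type~$0$ is a fraction $1/F$ of the code.
So there are $m(d+1-1/F)/p$ of them, and $m-k$ is half this number.
\end{proof}

\subsection{The upper bound}

We repeat the count of Section~\ref{sec:upper} with finer weights. Define a
positive function $f$ on the positive integers by $f(b)=1/(d+1)$ for
$b\geq d+1$, and by
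\begin{equation}
\label{eq:f}
bf(b)=1+(d+1-b)f(b+t)
\end{equation}
for $b=d,d-1,\ldots,1$. Note that \eqref{eq:f} also holds for $b=d+1$.
Expanding \eqref{eq:f} at $b_0,b_1,\ldots,b_n$ in turn shows that $f(1)=F$.
In particular,
\begin{equation}
\label{eq:F}
F=1+df(t+1).
\end{equation}

\begin{lemma}
\label{lem:f}
The function $f$ is non-increasing, and so is $bf(b)$ for $1\leq b\leq d+1$.
Moreover, $h=(t+1)f(t+1)$ satisfies $jh\leq(j-1)F+1$ for all $j\geq2$.
\end{lemma}
\begin{proof}
Let $b\leq d$. By downward induction $f(b+t)\geq f(b+t+1)$, so \eqref{eq:f}
gives $bf(b)\geq(b+1)f(b+1)$, and hence $f(b)\geq f(b+1)$.

By \eqref{eq:F} and $d\geq t+1$ we have $h\leq F-1$. So it is enough to prove
that $2h\leq F+1$. This follows from \eqref{eq:F} if $d\geq 2t+2$. Otherwise
it suffices to show that $h=1+(d-t)f(2t+1)$ is at most $2$. If $d\leq2t$, then
$f(2t+1)=1/(d+1)$. If $d=2t+1$, then
\[
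f(2t+1)=\frac{2t+3}{(2t+1)(2t+2)}\leq\frac1{t+1}.
\]
In both cases $h\leq 2$.
\end{proof}

\begin{theorem}
\label{thm:upper2}
If $d>t$, every $[t\times m,t+d]$ $k$-PIR array code has loss at least
$(d+1-1/F)/2$.
\end{theorem}
\begin{proof}
Identify each server with the span $V$ of its cells. Enlarging $V$ preserves
recovery sets, so assume that $\dim V=t$. The \emph{support} of a vector is
the set of indices of its non-zero coordinates. Let $\supp V$ be the union of
the supports of the vectors in $V$, so $|\supp V|\geq t$.

For $i\in\supp V$, let $\mu(V,i)$ be the least size of a support that contains
$i$ and belongs to a vector of $V$. We have $\mu(V,i)\leq d+1$. Indeed, the
coordinate $i$ extends to $t$ coordinates that are independent on $V$, and
some vector of $V$ is non-zero at $i$ and zero at the other $t-1$.

Let $V$ give $x_i$ the weight $2F$ if it holds $x_i$. Otherwise let the weight
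be $F+\varepsilon(V,i)$, where
\[
\varepsilon(V,i)=
\begin{cases}
f\bigl(\max\{\mu(V,i),t+1\}\bigr)&\text{if $i\in\supp V$,}\\
-f\bigl(|\supp V|+1\bigr)&\text{if $i\notin\supp V$.}
\end{cases}
\]
By \eqref{eq:F} and $d\geq2$ we have $|\varepsilon(V,i)|\leq f(t+1)\leq F/2$.
So every weight is at least $F/2$.

\emph{A recovery set for $x_i$ gives $x_i$ weight at least $2F$.}
We may assume that none of its servers holds $x_i$, so it has at least two
servers. One of them, $V$, has $i$ in its support and gives at least $F$. We
are done unless the set is a pair $\{V,V'\}$ with $i\notin\supp V'$. In that
case $x_i-v'\in V$ for some $v'\in V'$. Hence
$\max\{\mu(V,i),t+1\}\leq|\supp V'|+1$, and so
$\varepsilon(V,i)+\varepsilon(V',i)\geq0$, as required.

\emph{A server gives out at most $F(p+t-1)+1$.}
Suppose that $V$ holds exactly $t-j$ parts. It gives out $F(p+t-j)+E$, where
$E$ is the sum of $\varepsilon(V,i)$ over the parts it does not hold. We must
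show that $E\leq(j-1)F+1$.

If $j=0$, then $E=-df(t+1)=1-F$.

If $j=1$, then $V$ is spanned by the parts it holds and one vector supported
on the other $d+1$ indices. Let this support have size $b$. Then $\mu(V,i)=b$
for each $i$ in it, and $|\supp V|=t-1+b$. So
$E\leq bf(b)-(d+1-b)f(b+t)=1$.

If $j\geq2$, let $I$ be the set of $i\in\supp V$ with $x_i\notin V$. Only
these indices contribute positively to $E$. We cover $I$ greedily. At each
step take an uncovered $i\in I$ for which $b=\mu(V,i)$ is least, choose a
vector of $V$ attaining $\mu(V,i)$, and cover its support. At most $b$ indices
of $I$ are newly covered, and each has $\mu\geq b$. Since $b\leq d+1$,
Lemma~\ref{lem:f} shows that together they contribute at most
$bf(\max\{b,t+1\})\leq h$. The chosen vector is non-zero at $i$, whereas the
held parts and the earlier vectors all vanish there. So the held parts and the
chosen vectors are linearly independent, and there are at most $j$ steps. Thus
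$E\leq jh\leq(j-1)F+1$.

The two claims give $2Fkp\leq m\bigl(F(p+t-1)+1\bigr)$, which is the
required bound.
\end{proof}

Theorems~\ref{thm:general} and~\ref{thm:upper2} complete the proof of
Theorem~\ref{thm:exact}.

\begin{remark}
For integer $s$, the rate of the general construction is written
in~\cite{BE17} as $(\beta+\gamma)/(\beta+2\gamma)$, for two explicit sums
$\beta$ and $\gamma$. If we take
\[
w_r=\frac{(s-1)!}{(s-1-r)!}\,t^r\prod_{\ell=r+1}^{s-1}(\ell t+1),
\]
then $t\beta=w_0+(t-1)Fw_0$ and $t(\beta+2\gamma)=pFw_0$, so that rate is the
one in Theorem~\ref{thm:exact}. For example,
\[
g(3,t)=\frac{16t^2+7t+1}{24t^2+15t+3},\qquad g(7/3,3)=\frac{52}{77};
\]
both values appear in~\cite{BE17} as lower bounds. The upper bound for $s>2$
in~\cite{ZWWG19} is obtained by keeping only the terms $r=0$ and $r=1$ of $F$.
\end{remark}

\end{document}
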